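\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maderian digraphs are not closed under subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph $F$ is $\delta^+$-maderian if every digraph of sufficiently large minimum out-degree contains a subdivision of $F$. By the recent proof of Mader's conjecture, all acyclic digraphs have this property, but little is known when $F$ has directed cycles. Gishboliner, Steiner and Szab\'o conjectured that every subdivision of a $\delta^+$-maderian digraph is $\delta^+$-maderian. We disprove this conjecture with a digraph on five vertices. We also characterize the $\delta^+$-maderian digraphs among all strongly connected digraphs with one vertex of in-degree at least two. In particular, large minimum out-degree forces two vertices joined by $k$ paths in one direction and one path in the other, all internally disjoint. This strengthens a theorem of Mader from 1995.
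\end{abstract}

\section{Introduction}
Which structures must appear in a digraph of large minimum out-degree? For undirected graphs the answer is classical: large minimum degree forces exactly the forests as subgraphs, and it forces a subdivision of every graph~\cite{Mader67}. For digraphs, the subgraph question was settled by Hons et al.~\cite{Hons} and by Christoph and Steiner~\cite{KAMAK}, whose results together show that the forced subdigraphs are the grounded forests.

This paper concerns the subdivision question. Following Aboulker et al.~\cite{Aboulker}, call a digraph $F$ \emph{$\delta^+$-maderian} if there is an integer $d$ such that every digraph of minimum out-degree at least $d$ contains a subdivision of $F$. Earlier results fall into three groups.

\begin{itemize}
\item \emph{Acyclic digraphs.} Mader~\cite{Mader85} conjectured in 1985 that all acyclic digraphs are $\delta^+$-maderian. In 1995 he showed that large minimum out-degree forces $k$ internally disjoint paths from one vertex to another~\cite{Mader95}. The full conjecture was recently proved by Chang, Cheng, Wang and Wei~\cite{CCWW}.
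\item \emph{Obstructions.} Thomassen~\cite{ThomassenEven} constructed digraphs of arbitrarily large minimum out-degree without even cycles, and others in which no vertex lies on three otherwise disjoint cycles. DeVos, McDonald, Mohar and Scheide~\cite{DMMS} showed that one cannot force two vertices joined by four arc-disjoint paths, two in each direction.
\item \emph{Positive results with cycles.} Large minimum out-degree forces many disjoint cycles~\cite{Thomassen83}, even of distinct lengths~\cite{AS}. It also forces two cycles with exactly one common vertex~\cite{ThomassenLink}, and a subdivision of the complete digraph on three vertices minus an arc~\cite{GSS}. To our knowledge, no strongly connected digraph with a vertex of in-degree three was known to be $\delta^+$-maderian.
\end{itemize}

Gishboliner, Steiner and Szab\'o conjectured that the property does not depend on the lengths of the paths that make up $F$.

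\begin{conjecture}[cf.~\cite{GSS}, Section~6]\label{con:GSS}
Every subdivision of a $\delta^+$-maderian digraph is $\delta^+$-maderian.
\end{conjecture}

By~\cite{CCWW}, the conjecture holds for acyclic digraphs. Our first main result is that it fails in general. Let $F_0$ be the digraph with vertices $v,a,a',b,b'$ and arcs
\[
(v,a),\ (v,a'),\ (a',a),\ (a,v),\qquad (v,b),\ (b,b'),\ (b',v),\ (b,v).
\]

\begin{theorem}\label{thm:counter}
The digraph $F_0$ is $\delta^+$-maderian. The digraph $F_1$ obtained from $F_0$ by subdividing the arc $(v,a)$ once is not $\delta^+$-maderian.
\end{theorem}

Thus any characterization of the $\delta^+$-maderian digraphs has to distinguish arcs from longer paths.

Our second main result is such a characterization for the first nontrivial class of strongly connected digraphs. A strongly connected digraph with all in-degrees equal to one is a cycle. Suppose next that $F$ is strongly connected and has exactly one vertex $y$ of in-degree at least two. Then $F-y$ is a disjoint union of out-arborescences, which we call the \emph{lobes} of $F$, and the out-neighbors of $y$ are their roots. Each lobe sends at least one arc to $y$. Call it \emph{thin} if it sends exactly one, in which case it forms a cycle together with $y$.

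\begin{theorem}\label{thm:lobes}
A strongly connected digraph with exactly one vertex of in-degree at least two is $\delta^+$-maderian if and only if it has one lobe, or it has two lobes and at least one of them is thin.
\end{theorem}

For one lobe our bound is polynomial. Taking the lobe to be a star adds a return path to Mader's theorem~\cite{Mader95}. By~\cite{DMMS}, a second return path cannot be added.

\begin{corollary}\label{cor:theta}
For $k\ge10$, every digraph of minimum out-degree at least $400k^5$ has two vertices $x,y$ and $k+1$ internally disjoint paths, of which $k$ lead from $x$ to $y$ and one leads from $y$ to $x$.
\end{corollary}

The positive parts of both theorems rest on one structural statement, Lemma~\ref{lem:key}. It provides a set $G$ inducing large minimum out-degree, from which there are many disjoint ways out, all of which can be continued outside $G$ to one common entrance. To prove it, we distinguish whether or not there are two disjoint sets with few out-neighbors. A related distinction, leading to a directed tangle, is used by Albrechtsen and Steiner~\cite{AS}. Where they apply wall theorems, we use a fractional covering argument. Our proofs do not use the solution of Mader's conjecture.

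\paragraph*{Organization.} Section~\ref{sec:aux} proves Lemma~\ref{lem:key}. In Section~\ref{sec:embed} we use it to find the required subdivisions. Section~\ref{sec:construction} gives one construction that yields the negative parts of both theorems, and completes the proofs.

\paragraph*{Notation and Terminology.} Digraphs are finite and non-empty, may have opposite arcs, and have no parallel arcs. They have no loops, except in Lemma~\ref{lem:unblocked}. Paths and cycles are directed. We write $[k]=\{1,\dots,k\}$, and $\delta^+(D)$ for the minimum out-degree of $D$. A vertex \emph{reaches} a vertex or a set if it has a path to it, possibly of length zero. An \emph{out-arborescence} (\emph{in-arborescence}) is a rooted tree with all arcs directed away from (towards) the root. A \emph{terminal component} is a strong component that no arc leaves. For a function $f$ on vertices, $f(A)$ denotes $\sum_{v\in A}f(v)$.

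For $A\subseteq V(D)$, the \emph{boundary} $\partial A$ is the set of vertices outside $A$ with an in-neighbor in $A$. For $A\subseteq X$ we put $\partial_XA=X\cap\partial A$. The function $A\mapsto|\partial A|$ is submodular, and $\partial_XB\subseteq\partial_XA\cup\partial_AB$ whenever $B\subseteq A\subseteq X$.

For $v\notin Y$, a \emph{$t$-fan} from $v$ to $Y$ consists of $t$ paths from $v$ to $Y$ that pairwise meet only in $v$ and have no internal vertex in $Y$. By Menger's theorem, such a fan exists if every set $B\ni v$ with $|\partial B|<t$ meets $Y$. If a $t$-fan exists, it can be chosen so that its ends include the ends of any given smaller fan~\cite{Perfect}.

\section{Auxiliary lemmas}\label{sec:aux}

\begin{definition}[Separable]
A digraph is \emph{$q$-separable} if it has two disjoint non-empty vertex sets $A,B$ with $|\partial A|\le q$ and $|\partial B|\le q$.
\end{definition}

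We first show that a digraph of large minimum out-degree which is not separable has a vertex to which all vertices are highly connected. We begin by finding a set with a similar property.

\begin{lemma}\label{lem:free}
Suppose that $\delta^+(D)\ge q$ and that $D$ is not $q$-separable. Then there is a set $Y$ of $q+1$ vertices such that
\begin{equation}\label{eq:free}
|Y\setminus B|\le|\partial B|\qquad\text{for every non-empty }B\subseteq V(D).
\end{equation}
\end{lemma}

\begin{proof}
The set $Y=\emptyset$ satisfies~\eqref{eq:free}. We show that every $Y$ with $|Y|\le q$ satisfying~\eqref{eq:free} can be extended by one vertex.

Call a non-empty set $B$ \emph{tight} if equality holds in~\eqref{eq:free}. The set $V(D)$ is tight. Tight sets have boundaries of size at most $q$, so any two of them intersect. By submodularity their intersection is tight. Hence there is a tight set $B_0$ contained in all tight sets. We have
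\[
|B_0\cap Y|+|\partial B_0|=|Y|\le q<|B_0|+|\partial B_0|,
\]
where the last inequality follows from $\delta^+(D)\ge q$. So there is a vertex $y\in B_0\setminus Y$. No set avoiding $y$ is tight, and therefore $Y\cup\{y\}$ satisfies~\eqref{eq:free}.
\end{proof}

\begin{lemma}\label{lem:hub}
Let $k\ge1$ and $q=60k^2$. Suppose that $\delta^+(D)\ge q$ and that $D$ is not $q$-separable. Then there is a vertex $y$ such that, for every $S\subseteq V(D)\setminus\{y\}$ with $|S|\le k$, every vertex of $D-S$ reaches $y$ in $D-S$.
\end{lemma}

\begin{proof}
Let $Y$ be given by Lemma~\ref{lem:free}, and suppose that the conclusion fails. For each vertex $x$ choose a set $S_x\not\ni x$ of at most $k$ vertices witnessing this, and let $A_x$ be the set of vertices that reach $x$ in $D-S_x$. Then $x\in A_x$, and every arc entering $A_x$ starts in $S_x$. The set $V(D)\setminus(A_x\cup S_x)$ is non-empty and its boundary lies in $S_x$. Thus~\eqref{eq:free} gives $|Y\cap A_x|\le k$.

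Put $a(x,u)=4k\cdot\mathbf 1_{u=x}+\mathbf 1_{u\in A_x}$. Choose non-negative weights $w(x)$ of minimum total weight $W$ subject to
\[
m(u):=\sum_xa(x,u)w(x)\ge1\qquad\text{for all }u\in V(D).
\]
Clearly $W>0$. By linear programming duality, there are non-negative weights $p(v)$ of total weight $W$ such that
\begin{equation}\label{eq:dual}
4k\,p(x)+p(A_x)\le1\qquad\text{for all }x\in V(D),
\end{equation}
and $m(v)=1$ whenever $p(v)>0$. Define
\[
m_v(u)=\sum_{x:\,v\in A_x}a(x,u)w(x),\qquad c(z)=\sum_{x:\,z\in S_x}w(x),
\]
and note that $\sum_zc(z)\le kW$. Let $L_v$ be the set of vertices $u$ with $m_v(u)>m(u)/2$. Then $v\in L_v$. By~\eqref{eq:dual} we have $\sum_vp(v)m_v(u)=\sum_xa(x,u)w(x)p(A_x)\le m(u)$, and hence
\begin{equation}\label{eq:congestion}
\sum_{v:\,u\in L_v}p(v)\le2\qquad\text{for all }u\in V(D).
\end{equation}

Fix $v$ with $p(v)>0$. Since $\sum_{u\in Y}a(x,u)\le5k$ for every $x$, we have $\sum_{u\in Y}m_v(u)\le5k\,m(v)=5k$. So $|Y\cap L_v|\le10k$. By~\eqref{eq:free}, every non-empty set with boundary of size less than $q$ contains two vertices of $Y$. Hence there is a $q$-fan from $v$ to $Y\setminus\{v\}$. Take $t=50k^2\le q-10k$ of its paths that end outside $L_v$, and stop them at their first vertices $u_1,\dots,u_t$ outside $L_v$. For each $i$,
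\[
\sum_{x:\,v\notin A_x}a(x,u_i)w(x)=m(u_i)-m_v(u_i)\ge\frac12.
\]
If $x$ contributes to this sum, then the $i$-th path enters $A_x$. So $S_x$ contains $v$ or an internal vertex of that path. Now sum over $i$. For those $x$ with $v\in S_x$ use $\sum_ia(x,u_i)\le4k+t$, and for the others use $a(x,u_i)\le4k+1$. The interiors of the paths are disjoint subsets of $L_v$, so we obtain
\[
\frac t2\le(4k+t)\,c(v)+(4k+1)\,c(L_v).
\]
Multiply by $p(v)$ and sum over $v$. Using $p(v)\le1/(4k)$ and~\eqref{eq:congestion}, we get
\[
\frac{tW}2\le(4k+t)\frac W4+2(4k+1)kW.
\]
This says that $t\le32k^2+12k$, contradicting $t=50k^2$.
\end{proof}

We can now prove the main statement of this section. Here and later we work inside minimal sets with small boundary, a standard device in connectivity theory.

\begin{lemma}\label{lem:key}
Let $k\ge10$ and $\delta^+(D)\ge400k^5$. Then there are disjoint sets $G,Z\subseteq V(D)$ and an arc $(p,x)$ with $p\notin G$ and $x\in G$ such that the following hold.
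\begin{itemize}
\item[(a)] $\delta^+(D[G])\ge k$, and $x$ reaches every vertex of $G$ in $D[G]$.
\item[(b)] Every vertex of $Z$ reaches $p$ in $D-G$.
\item[(c)] For every $U\subseteq G$ with $|U|\le k$, there are a vertex $y\in Z$ and paths $(P_u)_{u\in U}$ in $D[G\cup\{y\}]$ that pairwise meet only in $y$, where $P_u$ leads from $u$ to $y$.
\end{itemize}
\end{lemma}

\begin{proof}
Given $G$, say that $v\in G$ is \emph{attached} to $y\notin G$ if $v$ reaches $y$ in $D[G\cup\{y\}]-S$ for every $S\subseteq G\setminus\{v\}$ with $|S|\le k$. To verify (c), it suffices to find $y\in Z$ to which all vertices of $U$ are attached. Indeed, then no set of fewer than $|U|$ vertices separates $U$ from the in-neighbors of $y$ in $D[G]$, and Menger's theorem applies.

Passing to a terminal component, we may assume that $D$ is strongly connected. Put $q=60k^2$, $s=70k^3$ and $b=300k^5$. Let $X$ be a minimal non-empty set with $|\partial X|\le b$. Then $|X|\ge2$. Deleting a vertex from $X$ enlarges the boundary by at most one, so $|\partial X|=b$. Every non-empty $A\subseteq X$ has $|\partial A|\ge b$, and therefore
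\begin{equation}\label{eq:atom}
|\partial X\setminus\partial A|\le|\partial_XA|.
\end{equation}
If moreover $|\partial_XA|\le s$, then $\delta^+(D[A])\ge400k^5-b-s\ge q$.

\paragraph{Case 1.} There is a non-empty $A\subseteq X$ with $|\partial_XA|\le s$ such that $D[A]$ is not $q$-separable.

Let $y$ be given by Lemma~\ref{lem:hub} applied to $D[A]$, and let $x\in A$ be an out-neighbor of $y$. Let $G$ be the set of vertices that $x$ reaches in $D[A]-y$. Put $Z=\{y\}$ and $p=y$. Then (a) and (b) hold, and every vertex of $G$ is attached to $y$.

\paragraph{Case 2.} For every non-empty $A\subseteq X$ with $|\partial_XA|\le s$, the digraph $D[A]$ is $q$-separable.

Call $M\subseteq X$ a \emph{piece} if $D[M]$ is strongly connected and $|\partial_XM|\le s$. Every non-empty $A\subseteq X$ with $|\partial_XA|\le q+2k$ contains $2^k\ge2k+2$ disjoint pieces. To see this, split each current set in two for $k$ rounds, starting from $A$, and then pass to terminal components. This is possible because $q+2k+kq\le s$.

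Splitting $X$ once gives two disjoint pieces $G,G'$ with $|\partial_XG|,|\partial_XG'|\le q$. From each vertex of $\partial X$ take a shortest path to $G\cup G'$. By symmetry we may assume that at least $b/2$ of these paths end in $G'$. Let $Z$ be the set of their initial vertices, and let $(p,x)$ be the last arc of a shortest path from $G'$ to $G$. Since $G$ and $G'$ are pieces, (a) and (b) hold.

To prove (c), let $\mathcal M$ be a largest family of disjoint pieces contained in $G$. We claim that every non-empty $B\subseteq G$ with $|\partial_GB|\le2k$ contains at least two members of $\mathcal M$. Since $|\partial_XB|\le q+2k$, the set $B$ contains $2k+2$ disjoint pieces. As $\mathcal M$ is largest, $B$ therefore meets at least $2k+2$ members of $\mathcal M$. A member that meets $B$ without being contained in it has a vertex in $\partial_GB$, so there are at most $2k$ such members. This proves the claim.

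Let $Y$ consist of one vertex from each member of $\mathcal M$, and let $v\in G$. By the claim, $D[G]$ contains a $(2k+1)$-fan from $v$ to $Y\setminus\{v\}$. Its paths end in distinct members $M_1,\dots,M_{2k+1}$. A set of at most $k$ vertices other than $v$ meets at most $k$ of these paths and at most $k$ of these members. So it avoids some $M_i$ together with the path to it. It follows that $v$ is attached to every $y\in\partial X$ that lies in $\partial M_i$ for all $i$. By~\eqref{eq:atom}, this excludes at most $(2k+1)s$ vertices of $\partial X$. Finally,
\[
k(2k+1)s\le147k^5<b/2\le|Z|,
\]
so any $k$ vertices of $G$ are attached to a common vertex of $Z$.
\end{proof}

\section{Embedding the subdivisions}\label{sec:embed}

We first treat the digraphs in Theorem~\ref{thm:lobes}. For an out-arborescence $T$, let $C(T)$ be obtained from $T$ by adding a vertex $y$, called the \emph{center}, an arc from $y$ to the root, and an arc from every vertex of $T$ to $y$.

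\begin{lemma}\label{lem:onelobe}
Let $k\ge10$, and let $T$ be an out-arborescence with at most $k$ vertices. Every digraph $D$ with $\delta^+(D)\ge400k^5$ contains a subdivision of $C(T)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key}. By (a), we can embed $T$ greedily in $D[G]$ with its root at $x$. Property (c), applied to the vertex set of this copy, gives the center $y$ and the paths to it. By (b) there is a path from $y$ to $p$ outside $G$, which we extend by the arc $(p,x)$.
\end{proof}

Corollary~\ref{cor:theta} is the case in which $T$ is an out-star on $k$ vertices.

To add a second lobe, we need to choose the center more carefully. In a digraph with a root $r$, say that a vertex $c\ne y$ \emph{blocks} $y$ if $c$ lies on every path from $r$ to $y$ and on every cycle through $y$. The next proof is a contraction argument in the spirit of~\cite{Thomassen83}. It is convenient to allow loops, which count as cycles and contribute one to the out-degree.

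\begin{lemma}\label{lem:unblocked}
Let $k$ and $T$ be as in Lemma~\ref{lem:onelobe}. Let $H$ be a digraph, possibly with loops, with $\delta^+(H)\ge400k^5+1$ and with a root $r$ that reaches all vertices. Then $H$ contains a subdivision of $C(T)$ whose center is not blocked.
\end{lemma}

\begin{proof}
We use induction on $|V(H)|$. Ignoring the loops, Lemma~\ref{lem:onelobe} gives a subdivision of $C(T)$. We may assume that some vertex $c$ blocks its center $y$. Let $A$ be the set of vertices that reach $y$ in $H-c$. Then $r\notin A$, no out-neighbor of $y$ lies in $A$, and every arc entering $A$ starts in $c$. Let $P$ be a path from $c$ to $y$ in $H[A\cup\{c\}]$.

Delete $A$, and replace the out-neighborhood of $c$ by that of $y$. Let $H'$ be the part of the resulting digraph that $r$ reaches. Then $\delta^+(H')\ge\delta^+(H)$, so by induction $H'$ contains a subdivision of $C(T)$ whose center $y'$ is not blocked in $H'$.

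A subdigraph of $H'$ that uses an arc leaving $c$ lifts to $H$ by inserting $P$: arcs that entered $c$ still do so, and arcs that left $c$ now leave $y$. Every other subdigraph of $H'$ is its own lift. The center of $C(T)$ has out-degree one and all its other vertices have in-degree one. Hence our subdivision lifts to a subdivision of $C(T)$ in $H$ with center $y'$.

Suppose that $c'$ blocks $y'$ in $H$. Paths from $r$ to $y'$ and cycles through $y'$ in $H'$ lift to such paths and cycles in $H$. If $c'\notin A$, it follows that $c'$ blocks $y'$ in $H'$. If $c'\in A$, then all these paths and cycles of $H'$ use an arc leaving $c$. In particular $c\ne y'$, and $c$ blocks $y'$ in $H'$. Both cases contradict the choice of $y'$.
\end{proof}

\begin{lemma}\label{lem:twolobes}
Let $T$ be an out-arborescence and $k\ge\max\{10,2|V(T)|+1\}$. Every digraph $D$ with $\delta^+(D)\ge400k^5+2$ contains a subdivision of $C(T)$ and a cycle that meets it exactly in its center.
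\end{lemma}

\begin{proof}
We may assume that $D$ is strongly connected. Let $X$ be a minimal non-empty set with $|\partial X|\le1$. As before, equality holds, say $\partial X=\{z\}$. By minimality, $H=D[X]$ is strongly connected. Let $r$ be the end of a shortest path from $z$ to $X$.

Let $T'$ consist of two disjoint copies of $T$ and a new root with arcs to their roots. By Lemma~\ref{lem:unblocked}, $H$ contains a subdivision of $C(T')$ whose center $y$ is not blocked in $H$. Let $x$ correspond to the root of $T'$, and let $P$ be the path of the subdivision from $y$ to $x$. Let $K$ consist of $x$ and all vertices of the subdivision not on $P$.

Add a new vertex $y^-$ to $D$, and redirect all arcs entering $y$ to $y^-$. We claim that there is a $2$-fan from $y$ to $K\cup\{y^-\}$. Otherwise a single vertex $c\ne y$ meets all paths from $y$ to this set. Then $c$ lies on $P$, so $c\in X$, and $c$ lies on every cycle of $D$ through $y$. As $c$ does not block $y$, there is a path from $r$ to $y$ in $H-c$. The set of vertices that $y$ reaches in $H-c$ is a non-empty proper subset of $X$ with boundary contained in $\{c,z\}$. By minimality of $X$, this boundary contains $z$. We can thus walk in $D-c$ from $y$ to $z$, then to $r$, and back to $y$. This gives a cycle through $y$ avoiding $c$, a contradiction.

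Since $P$ is a $1$-fan, we may choose the $2$-fan so that one of its paths ends in $x$. Use this path in place of $P$. If the other path ends in $y^-$, it gives the required cycle. Otherwise it ends in one of three parts of the subdivision: the path representing the arc from the root to the center, or the part belonging to one of the two copies of $T$. Continue within that part to $y$. The resulting cycle leaves the part belonging to at least one copy of $T$ untouched. Together with the new path from $y$ to $x$, that part is a subdivision of $C(T)$.
\end{proof}

We now turn to $F_0$.

\begin{definition}[Merging and branching sets]
Let $w$ be a vertex of $D$. A set $A\subseteq V(D)\setminus\{w\}$ is \emph{merging} if, in $D[A]$, two distinct out-neighbors of $w$ reach a common in-neighbor of $w$. It is \emph{branching} if, in $D[A]$, some out-neighbor of $w$ reaches two distinct in-neighbors of $w$.
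\end{definition}

If there are disjoint sets $A,B$ with $A$ merging and $B$ branching, then $D$ contains a subdivision of $F_0$ with $w$ in the role of $v$. Indeed, follow one of the two paths in $A$ until it first meets the other, and let the meeting vertex play the role of $a$. This gives two distinct paths from $w$ to $a$, at least one of which has an internal vertex, and a path back to $w$. The set $B$ is handled symmetrically.

The first half of the next proof is an exchange argument similar to that for the two-part case of the Gy\H{o}ri--Lov\'asz theorem (see~\cite{Lovasz}).

\begin{lemma}\label{lem:local}
Let $w$ be a vertex of $D$, and let $I$ be a set of at most three in-neighbors of $w$. Suppose that
\begin{itemize}
\item[(i)] for every vertex $c\ne w$, at least four out-neighbors of $w$ reach $I$ in $D-\{w,c\}$, and
\item[(ii)] some out-neighbor of $w$ reaches three distinct in-neighbors of $w$ in $D-w$.
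\end{itemize}
Then $D$ contains a subdivision of $F_0$.
\end{lemma}

\begin{proof}
We first find two disjoint merging sets. Let $V'$ be the set of vertices that reach $I$ in $D-w$, and let $O$ be the set of out-neighbors of $w$ in $V'$. Consider partitions $V'=A\cup R$, with $R$ possibly empty, such that $D[A]$ has a spanning in-arborescence with root $u\in I$, $|A\cap O|\ge2$, and every vertex of $R$ reaches $I$ in $D[R]$. Such a partition exists, because $V'$ is covered by disjoint in-arborescences rooted in $I$ and $|O|>|I|$. Choose one with $|A|$ minimum. The set $A$ is merging. If $|R\cap O|\ge3$, then so is $R$, as $|R\cap I|\le2$. Suppose therefore that $|R\cap O|\le2$.

Call $c\in A$ an \emph{exit} if $c\in I$ or $c$ has an out-neighbor in $R$. For a spanning in-arborescence $J$ of $D[A]$ with root $u$, let $J_c$ be the set of vertices that reach $c$ in $J$. Choose $J$ and an exit $c$ with $|J_c|$ minimum. Then $c$ is the only exit in $J_c$. No vertex of $J_c\setminus\{c\}$ has an arc to $A\setminus J_c$, since using that arc in $J$ would make $J_c$ smaller. Hence every path from $J_c$ to $I$ in $D-w$ contains $c$. Moreover, $A\setminus J_c$ contains at most one vertex of $O$, since otherwise we could move $J_c$ from $A$ to $R$. So at most three vertices of $O$ lie outside $J_c$, contradicting (i).

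We thus have disjoint merging sets $A_1,A_2$. We may assume that $A_i$ is the vertex set of two paths from distinct out-neighbors of $w$ to an in-neighbor $u_i$. Let $o$ be the out-neighbor in (ii), and let $u'\notin\{u_1,u_2\}$ be an in-neighbor that it reaches in $D-w$.

Suppose that $D-w$ has a path from $A_1\cup A_2$ to $u'$, and take a shortest one, starting in $A_1$, say. Together with $A_1$, it forms a branching set disjoint from $A_2$, and we are done.

Otherwise, a path $P$ from $o$ to $u'$ in $D-w$ avoids $A_1\cup A_2$. Let $P'$ be a path in $D-w$ from $o$ to an in-neighbor other than $u'$. If $P'$ also avoids $A_1\cup A_2$, then $V(P)\cup V(P')$ is branching. If not, stop $P'$ at its first vertex in $A_1\cup A_2$, say in $A_1$. Then $V(P)\cup V(P')\cup A_1$ is branching. In either case we have a branching set disjoint from $A_2$.
\end{proof}

\begin{lemma}\label{lem:F0}
Every digraph $D$ with $\delta^+(D)\ge400\cdot12^5$ contains a subdivision of $F_0$.
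\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:key} with $k=12$. Let $X\subseteq G$ be a minimal non-empty set with at most three arcs from $X$ to $G\setminus X$. Then $|X|\ge2$, the digraph $D[X]$ is strongly connected, and
\begin{equation}\label{eq:four}
\text{every non-empty proper subset $A$ of $X$ sends at least four arcs to $G\setminus A$.}
\end{equation}
Follow the arc $(p,x)$ and then a shortest path in $D[G]$ from $x$ to $X$. Let $(p',e)$ be the last arc traversed. Then $e\in X$, and every vertex of $Z$ reaches $p'$ in $D-X$.

We will find a set $Q\subseteq X$ and a vertex $w\in Q$ with the following properties.
\begin{itemize}
\item[(Q1)] $D[Q]$ is strongly connected, and at most five arcs lead from $Q$ to $G\setminus Q$.
\item[(Q2)] There are two paths from $p'$ to $w$, possibly equal, with no common vertex in $Q\setminus\{w\}$.
\item[(Q3)] Some out-neighbor of $w$ reaches three distinct in-neighbors of $w$ in $D-w$.
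\end{itemize}
First note two consequences of (Q1). The vertex $w$ has at least seven out-neighbors in $Q$. Also, $D[Q]-w$ contains six disjoint paths, each starting in an out-neighbor of $w$ and ending in a vertex with an arc to $Z$. For the latter, apply Lemma~\ref{lem:key}(c) to $w$ and eleven of its out-neighbors in $G$. This gives eleven internally disjoint paths from $w$ through these out-neighbors to a vertex of $Z$, and at most five of them use an arc from $Q$ to $G\setminus Q$. We call the six paths \emph{escape paths}. Each of them can be continued to $p'$ through vertices outside $X$.

\paragraph{Finding $Q$ and $w$.} Let $Q'$ be the vertex set of a terminal component of $D[X]-e$. If $Q'$ contains at least three in-neighbors of $e$, take $Q=X$ and $w=e$. Then (Q1) holds, the arc $(p',e)$ gives (Q2), and a path from $e$ to $Q'$ gives (Q3).

Otherwise take $Q=Q'$, which satisfies (Q1). Say that $c$ \emph{dominates} $u$ if every path from $e$ to $u$ in $D[X]$ contains $c$. Let $w_1,\dots,w_t$ be the vertices of $Q$ that are not dominated by another vertex of $Q$, and let $R_i$ be the set of vertices dominated by $w_i$. Since $w_i$ reaches these vertices in $D[X]-e$, we have $R_i\subseteq Q$. The dominators of a vertex are linearly ordered by domination, so $R_1,\dots,R_t$ partition $Q$. Every arc of $D[X]$ entering $R_i$ ends in $w_i$, and $e$ reaches its tail in $D[X]-w_i$.

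Apply~\eqref{eq:four} to the $t+1$ sets $X\setminus Q,R_1,\dots,R_t$. This gives at least $4t+4$ arcs. At most three of them leave $X$, and at most two lead from $Q$ to $X\setminus Q$. The others, of which there are at least $4t-1>2t$, enter one of the sets $R_i$. So for some $w=w_i$, the vertex $e$ reaches three in-neighbors of $w$ in $D[X]-w$. An escape path, continued through $p'$ to $e$, now gives (Q3). For (Q2), give capacity one to the vertices of $Q\setminus\{w\}$, and infinite capacity to all other vertices and all arcs of $D[X]$. As no vertex of $Q\setminus\{w\}$ dominates $w$, there is an integral flow of value two from $e$ to $w$. Prefixing its two paths with $(p',e)$ gives (Q2).

\medskip
It remains to find $F_0$ at $w$. By (Q1), every terminal component of $D[Q]-w$ contains an in-neighbor of $w$.

\paragraph{Case 1.} Some terminal component of $D[Q]-w$ is reached in $D[Q]-w$ by at least four out-neighbors of $w$.

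Let $u$ be an in-neighbor of $w$ in this component. Let $I$ consist of $u$ and the predecessors of $w$ on the two paths in (Q2). We check condition (i) of Lemma~\ref{lem:local}. If $c\notin Q$, then four out-neighbors reach $u$ inside $D[Q]-w$. If $c\in Q\setminus\{w\}$, then at least five escape paths avoid $c$. Continue them to $p'$, and then to $I$ along a path from (Q2) that avoids $c$. Condition (ii) is (Q3), so Lemma~\ref{lem:local} applies.

\paragraph{Case 2.} Every terminal component of $D[Q]-w$ is reached in $D[Q]-w$ by at most three out-neighbors of $w$.

By~\eqref{eq:four}, a terminal component with only one in-neighbor of $w$ sends at least three arcs to $G\setminus Q$. By (Q1) there is at most one such component, which we call \emph{exceptional}. We work in $D[Q]-w$, which contains at least seven out-neighbors of $w$. Choose an out-neighbor $o_1$ that does not reach an exceptional component, and a terminal component $Q_1$ that it reaches. Then choose an out-neighbor $o_2$ that reaches neither $Q_1$ nor an exceptional component, and a terminal component $Q_2$ that it reaches.

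Let $B_i$ consist of the vertices of $Q_i$ and of a path from $o_i$ to $Q_i$. Both sets are branching. They are disjoint, because $o_2$ does not reach $Q_1$. Some path from $p'$ to $w$ in $D$ avoids one of them: follow any such path, and if it meets $B_1\cup B_2$, continue to $w$ inside the set that it meets first. Say that it avoids $B_j$.

At least three escape paths start in vertices that do not reach $Q_j$ in $D[Q]-w$, and so these paths avoid $B_j$. Continue two of them to $p'$, and then along the path just found up to the predecessor of $w$. The vertices used form a merging set disjoint from the branching set $B_j$. This completes the proof.
\end{proof}

\section{The construction}\label{sec:construction}

Like the constructions in~\cite{ThomassenEven,DMMS}, ours is recursive and raises the out-degree by one in each step. Let $D_0$ be a single vertex, which is its \emph{root}. For $d\ge1$, define $D_d$ as follows.
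\begin{itemize}
\item Take \emph{skeleton vertices} $e_1,\dots,e_{d+1}$ and $u_{i,j}$ for $i,j\in[d]$, and write $u_{i,d+1}=e_{i+1}$. The root is $e_1$.
\item For all $i,j\in[d]$, add the arcs $(e_i,u_{i,j})$ and $(e_{d+1},e_i)$.
\item For all $i,j\in[d]$, add $d$ new copies of $D_{d-1}$. Add an arc from $u_{i,j}$ to the root of each of these copies, and an arc from every vertex of these copies to $u_{i,j+1}$.
\end{itemize}
By induction, every vertex of $D_d$ has out-degree $d$.

Each vertex $v$ of $D_d$ belongs to a unique smallest copy $H_v$ of some $D_h$ used in the recursion. Either $h=0$, or $v$ is a skeleton vertex of $H_v$. Call a cycle through $v$ \emph{inner} if it is contained in $H_v$, and \emph{outer} otherwise.

\begin{lemma}\label{lem:construction}
Suppose that some two cycles of $D_d$ meet exactly in $v$. Then the following hold.
\begin{itemize}
\item[(i)] Of any two cycles that meet exactly in $v$, one is inner and the other is outer.
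\item[(ii)] In all such pairs, the inner cycle enters $v$ by the same arc.
\item[(iii)] Of any two inner cycles through $v$, one contains the successor of $v$ on the other.
\end{itemize}
\end{lemma}

\begin{proof}
Let $H=H_v$ be a copy of $D_h$. At most one arc enters $H$, and if there is one, it ends in the root. Since $v$ has in-degree at least two, $h\ge1$. Order the skeleton vertices of $H$ as
\[
e_1,\ u_{1,1},\dots,u_{1,h},\ e_2,\ \dots,\ e_h,\ u_{h,1},\dots,u_{h,h},\ e_{h+1}.
\]
A cycle can pass from one of these vertices to the next one that it visits in only four ways: by an arc $(e_i,u_{i,j})$; from $u_{i,j}$ through a copy of $D_{h-1}$ to $u_{i,j+1}$; by an arc $(e_{h+1},e_i)$; or by leaving $H$ and returning at $e_1$.

Tracing a cycle backwards, we see that for $i,j\in[h]$ every cycle through $u_{i,j}$ contains $e_i$, and that every cycle through $e_{h+1}$ contains $e_h$. Hence $v=e_i$ for some $i\in[h]$. All inner cycles contain $e_{h+1}$, because the first two kinds of step move forwards in the order. All outer cycles contain the tail of the arc entering $H$. This proves (i).

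For (ii), we show that the inner cycle of such a pair uses the arc $(e_{h+1},e_i)$. If $i=1$, this is the only arc of $H$ entering $v$. If $i>1$, the outer cycle contains a path in $H$ from $e_1$ to $e_i$. This path cannot get beyond $e_i$ in the order before visiting $e_i$, so it contains $u_{i-1,h}$. The inner cycle therefore avoids $u_{i-1,h}$, and has to use $(e_{h+1},e_i)$.

Finally, an inner cycle leaves $v$ by some arc $(e_i,u_{i,j})$ and then visits all of $u_{i,j},\dots,u_{i,h}$. This proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The digraph $F_0$ is $\delta^+$-maderian by Lemma~\ref{lem:F0}. Suppose that some $D_d$ contains a subdivision of $F_1$. It has two cycles through $v$ and $a$, and two cycles through $v$ and $b$. Each cycle of the first pair meets each cycle of the second exactly in $v$. By Lemma~\ref{lem:construction}(i), one pair consists of inner cycles. The cycles through $b$ enter $v$ by different arcs, so by (ii) the inner cycles are those through $a$. But both paths from $v$ to $a$ have an internal vertex. So neither of these two cycles contains the successor of $v$ on the other, contradicting (iii). As $\delta^+(D_d)=d$ is arbitrary, $F_1$ is not $\delta^+$-maderian.
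\end{proof}

To control the length of the thin lobe in Theorem~\ref{thm:lobes}, we use the following known result. It is also a special case of the characterization of avoidable digraphs in~\cite{Avoidable}.

\begin{theorem}[Dellamonica, Koubek, Martin and R\"odl~\cite{DKMR}]\label{thm:girth}
For all $d,g\in\mathbb N$, every digraph of sufficiently large minimum out-degree has a subdigraph of minimum out-degree at least $d$ with no directed cycle of length less than $g$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:lobes}]
Let $F$ be as in the theorem, and let $y$ be its vertex of in-degree at least two. If $F$ has a single lobe $T$, then $F\subseteq C(T)$ and Lemma~\ref{lem:onelobe} applies. If its lobes are $T$ and a thin lobe, apply Theorem~\ref{thm:girth} with $g=|V(F)|$ and then Lemma~\ref{lem:twolobes}. The additional cycle is long enough to represent the thin lobe.

Conversely, let $F$ be $\delta^+$-maderian, so that some $D_d$ contains a subdivision of $F$. Every arc of $F$ entering $y$ lies on a cycle formed by $y$ and a path in one lobe. Cycles from different lobes meet exactly in $y$. By Lemma~\ref{lem:construction}(i), there are at most two lobes. If there are two, then all cycles from one of them correspond to inner cycles, and this lobe is thin by Lemma~\ref{lem:construction}(ii).
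\end{proof}

\section{Concluding remarks}
We have not characterized all $\delta^+$-maderian digraphs, and this remains the main open problem. The class in Theorem~\ref{thm:lobes} is closed under subdivision, while $F_0$ has two vertices of in-degree at least two. So Conjecture~\ref{con:GSS} holds for strongly connected digraphs with at most one such vertex, and fails for those with two. Is it decidable whether a given digraph is $\delta^+$-maderian? It would also be interesting to know whether a minimum out-degree linear in $k$ suffices in Corollary~\ref{cor:theta}.

\end{document}
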